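# A short proof that s-limit shadowing is generic on the circle and the interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok, Činč, Oprocha and Troubetzkoy proved that a generic continuous Lebesgue measure preserving circle map has the s-limit shadowing property. We give a short, self-contained proof in which the only perturbation is a rotation followed by a zigzag. With one extra paragraph the proof also covers the interval, which answers a question of the same authors.

## 1. Introduction

Let $X$ be the circle $\mathbb S^1=\mathbb R/\mathbb Z$ or the interval $I=[0,1]$, with its usual metric $d$ and Lebesgue measure $\lambda$. An *arc* is a subset of $X$ homeomorphic to $[0,1]$, and $B(x,r)$ is an open ball in $X$.

Let $C(X)$ be the space of continuous maps $X\to X$ with the uniform metric $\rho$, and let $C_\lambda(X)$ be the subspace of maps preserving $\lambda$. This subspace is closed, since it is defined by the equations $\int\varphi\circ f\,d\lambda=\int\varphi\,d\lambda$ for continuous $\varphi\colon X\to\mathbb R$. So both spaces are complete. A property is *generic* if it holds on a dense $G_\delta$ set.

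A sequence $(x_n)_{n\ge0}$ is a *$\delta$-pseudo-orbit* of $f$ if $d(f(x_n),x_{n+1})<\delta$ for all $n$. It is *asymptotic* if $d(f(x_n),x_{n+1})\to0$. A point $z$ *$\varepsilon$-traces* the sequence if $d(f^n(z),x_n)<\varepsilon$ for all $n$. The map $f$ has *s-limit shadowing* [5] if for every $\varepsilon>0$ there is $\delta>0$ such that:

1. every $\delta$-pseudo-orbit is $\varepsilon$-traced by some point;
2. every asymptotic $\delta$-pseudo-orbit is $\varepsilon$-traced by a point $z$ with $d(f^n(z),x_n)\to0$.

**Theorem.** *The s-limit shadowing property is generic in each of the spaces $C_\lambda(\mathbb S^1)$, $C(\mathbb S^1)$, $C_\lambda(I)$ and $C(I)$.*

### Previous results

Ordinary *shadowing* is condition 1 alone. Mizera [8] proved that it is generic in $C(I)$ and $C(\mathbb S^1)$. This has been extended to many one-dimensional spaces, recently by Meddaugh and Stephens [7]. Mazur and Oprocha [6] proved that s-limit shadowing is dense among continuous maps of compact manifolds.

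Bobok, Činč, Oprocha and Troubetzkoy showed in [3] that in $C_\lambda(I)$ shadowing and periodic shadowing are generic and s-limit shadowing is dense. In [2] they proved the two circle cases of the Theorem, with $C_\lambda(\mathbb S^1)$ as their main result. I know of no other proof. They explained why their method does not apply to the interval, and asked whether the result holds in $C_\lambda(I)$; see [2, Question 1] and the survey [4, §2.5].

### What is new

For the circle, the contribution is a simpler proof. The two interval cases are, to my knowledge, new results.

The proof in [2] has four stages:

- It constructs a dense family of piecewise affine measure preserving maps with special arithmetic properties.
- It perturbs these maps twice and cuts each partition element into five pieces, so that six conditions hold.
- It inductively builds nested neighbourhoods whose partitions refine one another.
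- It passes from one scale to the next by a case analysis.

We use one uniform grid and two conditions: *cells map onto unions of cells, and grid points map off the grid*. These can be obtained directly from an arbitrary measure preserving map, with no piecewise affine approximation. They force a pseudo-orbit to lie well inside its tracing arc at least every second step. At such a step any sufficiently fine tracing can take over, so no compatibility between scales is needed.

Several ingredients come from earlier work. Tracing by covering relations that survive perturbation is the standard approach to generic shadowing (compare [9]). From [2] I take the ideas of joining chains of arcs of different scales and of using irrationality to keep images of partition points off the partition. Zigzags underlie the window perturbations described in [4, §2.1]. Lemma 1 is a relative of the theorem of Barwell, Good and Oprocha that shadowing with exact hit implies s-limit shadowing [1]. The proof of the Theorem uses no result from these papers.

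## 2. A criterion

Say that $f\in C(X)$ has property $P(\varepsilon,\delta)$ if for every $\delta$-pseudo-orbit $(x_n)$ of $f$ there are arcs $A_n$ such that

- **(a)** $A_n\subset B(x_n,\varepsilon)$ for all $n$;
- **(b)** $f(A_n)\supset A_{n+1}$ for all $n$;
- **(c)** $A_n\supset B(x_n,\delta)$ for infinitely many $n$.

The property persists when $\varepsilon$ is increased or $\delta$ is decreased.

**Lemma 1.** *Suppose that for every $\varepsilon>0$ there is $\delta>0$ such that $f$ has $P(\varepsilon,\delta)$. Then $f$ has s-limit shadowing.*

*Proof.* Whenever arcs $A_n$ satisfy (b), there is a point $z$ with $f^n(z)\in A_n$ for all $n$. Indeed, the compact sets $\bigcap_{n\le m}f^{-n}(A_n)$ are nonempty and decrease with $m$.

Given $\varepsilon_0=\varepsilon>0$, choose successively $0<\varepsilon_{k+1}\le\varepsilon_k/2$ so that $f$ has $P(\varepsilon_k,\varepsilon_{k+1})$. Put $\delta=\varepsilon_1$. By (a) and (b), every $\delta$-pseudo-orbit is $\varepsilon$-traced.

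Let $(x_n)$ be an asymptotic $\delta$-pseudo-orbit. We choose times $0=n_0<n_1<\cdots$ such that $(x_n)_{n\ge n_k}$ is an $\varepsilon_{k+1}$-pseudo-orbit. Given $n_k$, apply $P(\varepsilon_k,\varepsilon_{k+1})$ to this tail to get arcs $(A^k_n)_{n\ge n_k}$. Let $n_{k+1}>n_k$ be a time at which the inclusion in (c) holds, so late that $(x_n)_{n\ge n_{k+1}}$ is an $\varepsilon_{k+2}$-pseudo-orbit.

At $n=n_{k+1}$ we have
$$A^{k+1}_n\subset B(x_n,\varepsilon_{k+1})\subset A^k_n\subset f(A^k_{n-1}).$$
Hence the arcs defined by $A_n=A^k_n$ for $n_k\le n<n_{k+1}$ satisfy (b). The resulting point $z$ has $d(f^n(z),x_n)<\varepsilon_k$ for $n_k\le n<n_{k+1}$. So $z$ $\varepsilon$-traces $(x_n)$, and $d(f^n(z),x_n)\to0$. ∎

## 3. Adapted maps

For $N\ge3$, the grid $Q_N=\{0,\frac1N,\dots,\frac NN\}\subset X$ cuts $X$ into $N$ arcs of length $1/N$, called *cells*. Call $g\in C(X)$ *$N$-adapted* if

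- **(G1)** the image of each cell is an arc of length less than $1/2$ with both endpoints in $Q_N$;
- **(G2)** $g(Q_N)\cap Q_N=\emptyset$.

**Lemma 2.** *If $g$ is $N$-adapted, there is $\delta>0$ such that every $f\in C(X)$ with $\rho(f,g)<\delta$ has $P(2/N,\delta)$.*

*Proof.* Write $Q=Q_N$. By (G2) and continuity, there is $0<\delta<1/(4N)$ such that
$$d(x,Q)\le2\delta\quad\Longrightarrow\quad d(g(x),Q)>4\delta. \tag{1}$$
For a cell $K=[p,q]$, put
$$K^-=[p+\delta,\,q-\delta],\qquad K^+=\{x\in X: d(x,K)\le2\delta\}.$$
We need two observations.

*(i) $g(K^+)=g(K)$.* The closed $2\delta$-ball about $p$ or $q$ has a connected image. This image meets the arc $g(K)$ and, by (1), avoids its endpoints. So it lies in $g(K)$.

*(ii) If a cell $L$ lies in $g(K)$, then $L^-\subset f(K^-)$.* Write $g(K)=[a,b]$, with $a=g(u)$, $b=g(v)$ and $u,v\in K$. Since $a,b\in Q$, (1) gives $u,v\in K^-$. The $\delta$-neighbourhood of $[a,b]$ has length less than $1$, so we may regard it as a real interval. The set $f(K^-)$ is a connected subset of it, containing the points $f(u)<a+\delta$ and $f(v)>b-\delta$. Hence $f(K^-)\supset[a+\delta,b-\delta]\supset L^-$.

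Now let $(x_n)$ be a $\delta$-pseudo-orbit of $f$. Then
$$d(g(x_n),x_{n+1})<2\delta\quad\text{for all }n. \tag{2}$$
We choose cells $K_n$ with $x_n\in K_n^+$, starting with any cell $K_0$ containing $x_0$. Given $K_n$, observation (i) gives $g(x_n)\in g(K_n)$. Since $g(K_n)$ is a union of cells, some cell $K_{n+1}\subset g(K_n)$ contains $g(x_n)$. By (2), $x_{n+1}\in K_{n+1}^+$.

Put $A_n=K_n^-$. Condition (a) holds because $1/N+2\delta<2/N$, and (b) holds by (ii). If $d(x_n,Q)>2\delta$, then $x_n\in K_n$ and $B(x_n,\delta)\subset A_n$. By (1) and (2), this happens for at least one of any two consecutive indices. This proves (c). ∎

## 4. Adapted maps are dense

Let $\mathcal C$ be any of the four spaces in the Theorem.

For odd $m$, the *$m$-fold zigzag* of an arc $J$ is the following map $J\to J$. Cut $J$ into $m$ equal arcs, called *laps*. Map each lap affinely onto $J$, alternately increasing and decreasing, with the first lap increasing. This map is continuous and fixes the endpoints of $J$. It preserves Lebesgue measure on $J$, because the preimage of a set consists of $m$ copies of it scaled by $1/m$.

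**Lemma 3.** *Let $f\in\mathcal C$ and $0<\eta<1/10$. For every sufficiently large $N$ there is an $N$-adapted $g\in\mathcal C$ with $\rho(f,g)<2\eta$.*

*Proof.* Let $N$ be so large that $1/N<\eta$ and $\operatorname{diam}f(K)<\eta$ for every cell $K$. Write $Q=Q_N$.

**Step 1.** *There is $f_1\in\mathcal C$ with $\rho(f,f_1)<\eta$ that takes irrational values on $Q$ and is constant on no cell.*

The last requirement is automatic for measure preserving maps.

- In $C_\lambda(\mathbb S^1)$, take $f_1=f+t$ with $t$ small. Only countably many values of $t$ have to be avoided.

- In $C(\mathbb S^1)$ or $C(I)$, choose distinct irrational values $f_1(q)$ sufficiently close to $f(q)$ for $q\in Q$. Interpolate affinely on each cell, along the shorter arc in the case of the circle.

- In $C_\lambda(I)$, define $h_t\in C_\lambda(I)$ for $0<t<1/(3N)$ as follows. For each $q\in Q\setminus\{0,1\}$, let $h_t$ be the 3-fold zigzag on $[q-t,q+2t]$. For $0\le x\le t$, put $h_t(x)=|2x-t|$ and $h_t(1-x)=1-|2x-t|$. Elsewhere let $h_t$ be the identity. Then
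$$h_t(0)=t,\qquad h_t(q)=q+2t,\qquad h_t(1)=1-t.$$
The set $f^{-1}(\mathbb Q)$ is null because $f$ preserves $\lambda$, so $h_t(Q)$ avoids it for almost every $t$. Since $h_t\to\mathrm{id}$ uniformly as $t\to0$, we can take $f_1=f\circ h_t$ for a small such $t$.

**Step 2.** Each $f_1(K)$ is an arc, since it is compact, connected, not a point, and of diameter less than $3\eta$. Cut each of these arcs at the grid points in its interior. This gives finitely many arcs, which we call *pieces*, each contained in a cell.

Let $Z\in C_\lambda(X)$ be the map that is the $m$-fold zigzag on every cell, with $m$ odd and so large that every piece contains a lap. Put
$$g=Z\circ f_1.$$
Then $g\in\mathcal C$ and $\rho(f,g)<\eta+1/N<2\eta$.

The map $Z$ sends each piece onto the cell containing it. So $g(K)$ is a connected union of cells, and its diameter is less than $5\eta<1/2$. This gives (G1).

The set $Z^{-1}(Q)$ consists of the endpoints of the laps, which are rational. Since $f_1$ takes irrational values on $Q$, this gives (G2). ∎

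## 5. Proof of the Theorem

For $k\ge3$, let $U_k\subset\mathcal C$ be the union of the open balls provided by Lemma 2 about all $N$-adapted maps $g\in\mathcal C$ with $N\ge k$. The set $U_k$ is open, and it is dense by Lemma 3. By Baire's theorem, $G=\bigcap_kU_k$ is a dense $G_\delta$ subset of $\mathcal C$.

If $f\in G$, then for every $k$ there is $\delta>0$ such that $f$ has $P(2/k,\delta)$. By Lemma 1, $f$ has s-limit shadowing. ∎

The obstruction on the interval described in [2, §4] occurs near the endpoints. Here $0$ and $1$ are grid points like any others. By (1) and (2), a pseudo-orbit that comes close to one of them is well inside a cell at the next step.

## 6. Other shadowing properties

The corollaries stated in [2] hold on the same set $G$. A map has *limit shadowing* if for every sequence with $d(f(x_n),x_{n+1})\to0$ there is $z$ with $d(f^n(z),x_n)\to0$. It has *periodic shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every periodic $\delta$-pseudo-orbit is $\varepsilon$-traced by a periodic point.

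**Corollary.** *Shadowing, limit shadowing and periodic shadowing are generic in all four spaces.*

*Proof.* Let $f\in G$. Shadowing is part of s-limit shadowing.

Every continuous self-map of a compact metric space that has s-limit shadowing also has limit shadowing [1, Theorem 3.7]. For measure preserving maps this is immediate because they are onto: trace a tail $(x_n)_{n\ge r}$ asymptotically, and take a preimage of the tracing point under $f^r$.

For periodic shadowing, fix $\varepsilon>0$. Choose a ball from Lemma 2 that contains $f$ and has $2/N<\varepsilon$, and let $\delta$ be its radius. Let $(x_n)$ be a $\delta$-pseudo-orbit of period $p$. The arcs $A_n=K_n^-$ in the proof of Lemma 2 belong to a finite family, so $A_r=A_s$ for some multiples $r<s$ of $p$.

Each $f(A_n)$ is an arc, by the proof of (ii), and it contains $A_{n+1}$. Starting from $J_s=A_s$ and working backwards, we can therefore choose arcs $J_n\subset A_n$ with $f(J_n)=J_{n+1}$ for $r\le n<s$. Then $f^{s-r}$ maps $J_r\subset A_r$ onto $A_r$, so it has a fixed point in $J_r$ by the intermediate value theorem. Since $p$ divides $r$ and $s$, this periodic point $\varepsilon$-traces $(x_{r+n})_{n\ge0}=(x_n)_{n\ge0}$. ∎
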